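# A SHORT PROOF OF THE LARGE DEVIATION PRINCIPLE FOR THE POISSON–DIRICHLET DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

Dawson and Feng proved that the Poisson–Dirichlet distribution satisfies a large deviation principle as the mutation rate $\theta$ tends to infinity. Their theorem is derived here from two elementary inequalities that hold for fixed $\theta$. The upper bound comes from placing the largest jumps of a Gamma process in a time interval of length one. The lower bound comes from conditioning the GEM representation on a single event, whose probability gives the rate function exactly. The proof needs no density formula, no finite-dimensional large deviation principle and no general theorem of large deviation theory.

**1. Introduction.** Consider the space

$$\bar\nabla=\Big\{\mathbf p=(p_1,p_2,\ldots): p_1\ge p_2\ge\cdots\ge0,\ |\mathbf p|\le1\Big\},\qquad |\mathbf p|=\sum_{k=1}^\infty p_k,$$

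with the topology of coordinatewise convergence. Kingman's Poisson–Dirichlet distribution $PD(\theta)$, $\theta>0$, is the law of a random element $\mathbf P(\theta)=(P_1(\theta),P_2(\theta),\ldots)$ of this space with total mass one [9]. In population genetics, $\mathbf P(\theta)$ lists the ranked allele frequencies of a neutral population at equilibrium, and $\theta$ is the scaled mutation rate. The book [6] gives a general account.

For large $\theta$ every frequency is small. Watterson and Guess [13] found the order of $E[P_1(\theta)]$, and Griffiths [8] found the fluctuations of the largest frequencies. Dawson and Feng [1, Theorem 4.4] established the large deviation principle (LDP) for $PD(\theta)$ on $\bar\nabla$, with speed $\theta$ and rate function

$$S(\mathbf p)=\begin{cases}\log\dfrac1{1-|\mathbf p|},&|\mathbf p|<1,\\[4pt] \infty,&|\mathbf p|=1.\end{cases}\tag{1}$$

Their proof has three stages. First, an LDP for $P_1(\theta)$ is obtained from the Gärtner–Ellis theorem, a comparison lemma and an exponentially equivalent truncation of the GEM sequence. Next, Watterson's joint density [12] and a criterion of Pukhalskii give an LDP for the first $n$ coordinates, with boundary points treated separately. A second use of that criterion leads to the infinite sequence.

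Feng [5] followed the same three stages for the two-parameter distribution, with Perman's formula supplying the density. For the unranked GEM sequence, short proofs of an LDP are given in [4] and [5]. They do not yield the ranked result by contraction because, as noted in [4], ranking is not continuous under coordinatewise convergence.

In this article the theorem of Dawson and Feng is deduced directly from the inequalities

$$\mathbb P\{P_1(\theta)+\cdots+P_n(\theta)>s\}\le\theta^n(1-s)^{\theta-1}$$

and

$$\mathbb P\Big\{\sup_k|P_k(\theta)-p_k|\le\delta\Big\}\ge(1-|\mathbf p|)^\theta\,\mathbb P\{P_1(\theta)\le\delta\}.$$

We have not found them in the literature, but their ingredients are known. The first rests on the property of the Gamma process that underlies Ferguson's Dirichlet process [7]. The second uses the telescoping product by which the rate function of the GEM sequence is identified in [4] and [5]. Its form resembles the classical lower bound for the Gaussian measure of a shifted ball (see [11]).

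Section 2 recalls the two standard constructions of $PD(\theta)$, which are all that the proof takes from the literature. The inequalities are proved in Section 3, and the LDP in Section 4. In Section 5 the finite-dimensional LDPs of [1] are recovered as consequences.

**2. Preliminaries.** The space $\bar\nabla$ is closed in $[0,1]^{\mathbb N}$, hence compact. Write $\Xi_\theta$ for the law of $\mathbf P(\theta)$ on $\bar\nabla$, and $\|\mathbf x\|=\sup_k|x_k|$ for a bounded sequence $\mathbf x$.

DEFINITION 2.1. The LDP for $\{\Xi_\theta:\theta>0\}$ with speed $\theta$ and rate function $S$ consists of three assertions:

(i) $\{S\le c\}$ is compact for each $c\ge0$;

(ii) $\limsup_{\theta\to\infty}\theta^{-1}\log\Xi_\theta(F)\le-\inf_FS$ for each closed set $F$;

(iii) $\liminf_{\theta\to\infty}\theta^{-1}\log\Xi_\theta(G)\ge-\inf_GS$ for each open set $G$.

*The Gamma construction* ([9]; [10, Chapter 9]). Let $\gamma$ be the Gamma process, the pure jump subordinator with Lévy measure $x^{-1}e^{-x}\,dx$. Let $J_1>J_2>\cdots$ be the sizes of its jumps in $(0,\theta)$, and $T_1,T_2,\ldots$ their times. Then $\gamma(\theta)=\sum_kJ_k$, and $PD(\theta)$ is the law of $(J_k/\gamma(\theta))_{k\ge1}$.

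The pairs $(T_k,J_k)$ form a Poisson process whose intensity is the product measure $dt\times x^{-1}e^{-x}dx$. Therefore the $T_k$ are i.i.d. uniform on $(0,\theta)$ and independent of the jump sizes [10, Section 5.2]. For $\theta>1$, the variables $\gamma(1)$ and $\gamma(\theta)-\gamma(1)$ are independent Gamma variables with shapes $1$ and $\theta-1$. Thus $\gamma(1)/\gamma(\theta)$ is $Beta(1,\theta-1)$, that is,

$$\mathbb P\{\gamma(1)/\gamma(\theta)>s\}=(1-s)^{\theta-1},\qquad0\le s\le1.\tag{2}$$

*The GEM construction* ([3]; [10, Chapter 9]). Let $V_1,V_2,\ldots$ be i.i.d. with $\mathbb P\{V_k\le v\}=v^\theta$ for $0\le v\le1$, so that $1-V_k$ is $Beta(1,\theta)$. Put

$$W_0=1,\qquad W_k=V_1\cdots V_k,\qquad X_k=W_{k-1}-W_k,\qquad k\ge1.\tag{3}$$

Then the decreasing rearrangement of $\mathbf X=(X_1,X_2,\ldots)$ has law $PD(\theta)$.

**3. Two estimates for fixed mutation rate.** Both estimates concern only the law of $\mathbf P(\theta)$, so each may be proved with its own construction.

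LEMMA 3.1. *For $\theta>1$, $n\ge1$ and $0\le s\le1$,*

$$\mathbb P\{P_1(\theta)+\cdots+P_n(\theta)>s\}\le\theta^n(1-s)^{\theta-1}.\tag{4}$$

PROOF. In the Gamma construction, the event $A=\{T_1\le1,\ldots,T_n\le1\}$ has probability $\theta^{-n}$ and is independent of $\mathbf P(\theta)$. On $A$ we have $J_1+\cdots+J_n\le\gamma(1)$. Hence, by (2),

$$\theta^{-n}\,\mathbb P\{P_1(\theta)+\cdots+P_n(\theta)>s\}\le\mathbb P\{\gamma(1)/\gamma(\theta)>s\}=(1-s)^{\theta-1}.\qquad\square$$

LEMMA 3.2. *For $\theta>0$, $\delta>0$ and $\mathbf p\in\bar\nabla$,*

$$\mathbb P\{\|\mathbf P(\theta)-\mathbf p\|\le\delta\}\ge(1-|\mathbf p|)^\theta\,\mathbb P\{P_1(\theta)\le\delta\}.\tag{5}$$

PROOF. We may assume $|\mathbf p|<1$. Use the GEM construction, and set

$$w_0=1,\qquad w_k=1-p_1-\cdots-p_k,\qquad v_k=w_k/w_{k-1}\in(0,1].$$

The event $B=\{V_k\le v_k\text{ for all }k\ge1\}$ has probability

$$\mathbb P(B)=\prod_{k=1}^\infty v_k^\theta=(1-|\mathbf p|)^\theta>0.$$

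Given $B$, the $V_k$ are still independent, and $\mathbb P\{V_k\le tv_k\mid B\}=t^\theta$ for $0\le t\le1$. So conditioning on $B$ has the same effect in law as replacing every $V_k$ by $v_kV_k$, which replaces $W_k$ by $w_kW_k$. The conditional law of $\mathbf X$ is therefore the unconditional law of the sequence $\mathbf Y$ defined by

$$Y_k=w_{k-1}W_{k-1}-w_kW_k.$$

Substituting $w_{k-1}=w_k+p_k$ gives $Y_k=w_kX_k+p_kW_{k-1}$, or

$$Y_k-p_k=w_kX_k-p_k(X_1+\cdots+X_{k-1}).$$

Since $w_k\le1$ and $kp_k\le1$, the right side is the difference of two numbers in $[0,P_1(\theta)]$. Thus $\|\mathbf Y-\mathbf p\|\le P_1(\theta)$, and

$$\mathbb P\{\|\mathbf X-\mathbf p\|\le\delta\}\ge\mathbb P(B)\,\mathbb P\{\|\mathbf Y-\mathbf p\|\le\delta\}\ge(1-|\mathbf p|)^\theta\,\mathbb P\{P_1(\theta)\le\delta\}.$$

Finally, suppose that $\|\mathbf X-\mathbf p\|\le\delta$. Then $X_j\ge p_k-\delta$ for $j\le k$, and $X_j\le p_k+\delta$ for $j\ge k$. So the $k$th largest term of $\mathbf X$ is within $\delta$ of $p_k$ for every $k$, which means $\|\mathbf P(\theta)-\mathbf p\|\le\delta$. $\square$

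**4. LDP for large mutation rate.** The following is Theorem 4.4 of [1].

THEOREM 4.1 (Dawson and Feng). *As $\theta\to\infty$, the laws $\Xi_\theta$ obey the LDP on $\bar\nabla$ with speed $\theta$ and the rate function $S$ in (1).*

PROOF. We check the three parts of Definition 2.1.

(i) The set $\{S\le c\}=\bigcap_n\{\mathbf p:p_1+\cdots+p_n\le1-e^{-c}\}$ is closed in $\bar\nabla$, hence compact.

(ii) Let $F$ be closed. There is nothing to prove if $\inf_FS=0$, so take $0<c<\inf_FS$. The open sets $\{\mathbf p:p_1+\cdots+p_n>1-e^{-c}\}$ increase with $n$ and cover the compact set $F$. One of them therefore contains $F$. For that $n$, which does not depend on $\theta$, Lemma 3.1 gives

$$\Xi_\theta(F)\le\theta^ne^{-c(\theta-1)},\qquad\theta>1.$$

Hence $\limsup_{\theta\to\infty}\theta^{-1}\log\Xi_\theta(F)\le-c$. Now let $c$ increase to $\inf_FS$.

(iii) Let $G$ be open, and let $\mathbf p\in G$ satisfy $S(\mathbf p)<\infty$. Uniform convergence implies coordinatewise convergence, so $G$ contains $\{\mathbf q\in\bar\nabla:\|\mathbf q-\mathbf p\|\le\delta\}$ for some $\delta\in(0,1)$. Lemma 3.2, followed by Lemma 3.1 with $n=1$, gives

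$$\Xi_\theta(G)\ge e^{-\theta S(\mathbf p)}\big[1-\theta(1-\delta)^{\theta-1}\big],\qquad\theta>1.$$

The bracket tends to one, so $\liminf_{\theta\to\infty}\theta^{-1}\log\Xi_\theta(G)\ge-S(\mathbf p)$. Taking the supremum over $\mathbf p$ completes the proof. $\square$

**5. Applications.** The finite-dimensional LDPs that precede the main theorem in [1] (Lemma 4.2, Theorem 4.3 and Corollary 4.1 there) now follow from it. By the contraction principle [2, Theorem 4.2.1], if $f$ is a continuous map from $\bar\nabla$ to a metric space, then the laws of $f(\mathbf P(\theta))$ satisfy an LDP with speed $\theta$ and rate function $y\mapsto\inf\{S(\mathbf p):f(\mathbf p)=y\}$. Below, $-\log0=\infty$.

COROLLARY 5.1. *Fix $n\ge1$.*

(a) *The laws of $(P_1(\theta),\ldots,P_n(\theta))$ satisfy an LDP on $\{p_1\ge\cdots\ge p_n\ge0,\ p_1+\cdots+p_n\le1\}$ with speed $\theta$ and rate function $-\log(1-p_1-\cdots-p_n)$.*

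(b) *The laws of $P_n(\theta)$ satisfy an LDP on $[0,1]$ with speed $\theta$ and rate function $-\log\max\{1-nx,0\}$.*

PROOF. Among sequences with prescribed first $n$ coordinates, $S$ is smallest at $(p_1,\ldots,p_n,0,\ldots)$. This gives (a). For (b), the condition $p_n=x$ forces $|\mathbf p|\ge nx$, so it cannot hold if $nx>1$. If $nx\le1$, equality is attained by $n$ copies of $x$ followed by zeros. $\square$

REMARK. The LDPs for the homozygosity and for the models with selection in [1, Section 5] are deduced there from the main theorem. Those deductions apply unchanged.
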